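\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Bor}{\mathfrak{B}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}_{\R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ol}{\overline}

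\title{Algebraic cycles without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14C25, 55N22}
\keywords{real algebraic variety, Chow group, Borel--Haefliger map, Real bordism}

\begin{document}
\begin{abstract}
We give a sufficient condition, in terms of bordism, for a cycle on a smooth projective real variety to be rationally equivalent to a cycle without real points. It implies that the Chow group modulo such cycles is finitely generated, and finite in odd codimension. We also determine all pairs $(c,d)$ for which the kernel of the Borel--Haefliger map on cycles of codimension $c$ and dimension $d$ is always generated by subvarieties without real points. This settles the cases left open by Kucharz and Benoist.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about moving algebraic cycles off the real locus of a variety. Our conventions are collected in Section \ref{sec:prelim}, and only a few of them are needed for now. We denote by $X$ a smooth projective variety over $\R$ of dimension $n=c+d$, and by $M$ its real locus $X(\R)$. The Chow group of cycles of codimension $c$ and dimension $d$ is written as $\CH^c(X)$ or $\CH_d(X)$. A variety is called \emph{imaginary} if it has no real points.

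\subsection{Motivation}
Let $\CH^c(X)_\emptyset\subset \CH^c(X)$ be the subgroup generated by closed imaginary subvarieties, and put
\[
\CH^c_\RR(X):=\CH^c(X)/\CH^c(X)_\emptyset .
\]
This is the Chow group of the ring $\RR(M)$ of regular functions on the real algebraic set $M$. One would like to know how far it is governed by topology. For vector bundles the answer is classical and goes back to Swan \cite{Swan}:

\begin{thm}[{\cite[Theorem 12.3.6]{BCR}}]\label{thm:Swan}
The natural map $K_0(\RR(M))\to KO^0(M)$ is injective.
\end{thm}

It follows that $\CH^c_\RR(X)$ is finitely generated for $c\leq 2$. In higher codimension the comparison between Chow groups and K-theory loses a subgroup killed by $(c-1)!$, and gives no bound on its size.

The basic topological invariant of a cycle is its image under the Borel--Haefliger map \cite{BH}
\[
\cl:\CH_d(X)\to H_d(M;\Z/2),
\]
which sends a subvariety to the class of its real locus. Its kernel was described by Ischebeck and Sch\"ulting:

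\begin{thm}[{\cite[Main Theorem 4.3]{IS}}]\label{thm:IS}
For $c\geq 1$, the kernel of $\cl$ is generated by integral subvarieties whose real points are not Zariski dense in them.
\end{thm}

It is an old problem whether one can take these subvarieties to have no real points at all (see \cite[\S 0.2]{Benoist} for its history). For $c\geq 1$ and $d\geq 0$ consider the statement
\begin{itemize}
\item[$P(c,d)$:] \emph{for every $X$ of dimension $c+d$, the kernel of $\cl$ equals $\CH^c(X)_\emptyset$.}
\end{itemize}
Br\"ocker \cite{Brocker} proved $P(1,d)$ for all $d$, and Colliot-Th\'el\`ene and Ischebeck \cite{CTI} proved $P(c,0)$ for all $c$. Kucharz \cite{Kucharz} proved $P(2,1)$ and found the first counterexamples, in even codimension. The strongest results so far are due to Benoist:

\begin{thm}[{\cite[Theorems 0.4 and 0.5]{Benoist}}]\label{thm:Benoist}
The statement $P(c,d)$ is true if $d<c$. It is false if $d\geq c$ and $c+1$ is not a power of two.
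\end{thm}

This leaves open all the pairs with $c=3,7,15,\dots$ and $d\geq c$.

\subsection{Sketch of the method}
By Theorem \ref{thm:IS} and resolution of singularities, it is enough to consider morphisms $f:W\to X$ with $W$ smooth and imaginary. The image of $f$ can still contain real points, namely those where two conjugate branches meet. After a smooth perturbation of $f$, the set $f^{-1}(M)\subset W(\C)$ becomes a closed manifold of dimension $d-c$ with a free involution. Together with the virtual normal bundle of $f$, it defines a class $\langle f\rangle$ in a finitely generated bordism group $\Bor^c(M)$. This group is a version, for free actions, of the Real cobordism of Landweber \cite{Landweber}. Classes of this kind, restricted from $X(\C)$ to $M$, are used as obstructions to algebraic approximation by Banecki \cite{Banecki}.

Our main technical result is that an algebraic conclusion follows from the vanishing of $\langle f\rangle$:

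\begin{thm}\label{thm:criterion}
Let $c\geq 2$, and let $U\subset X$ be an affine open set containing $M$. Let $f_i:W_i\to U$ be finitely many finite morphisms, with $W_i$ smooth and imaginary of dimension $d$. Let $m_i$ be integers such that $\sum m_i\langle f_i\rangle=0$ in $\Bor^c(M)$. Then $\sum m_i f_{i*}[W_i]=0$ in $\CH^c_\RR(X)$.
\end{thm}

To prove it, we realise $W$ as a part of the zero locus of a section of a vector bundle on $U\times B$, for a suitable projective variety $B$. We then vary the section so that the residual part has no points over $M$. Passing to a residual variety is the method of linkage, used for related purposes by Hironaka \cite{Hironaka} and Benoist \cite{Benoist}. A null-bordism provides a continuous section with no residual zeros. We make it algebraic in the direction of $B$ by Vassiliev's resolution of discriminants \cite{Vassiliev}, which was applied to spaces of algebraic sections by Mostovoy \cite{Mostovoy} and Aumonier \cite{Aumonier}. In the direction of $M$ the Weierstrass approximation theorem suffices.

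\subsection{Results concerning finite generation}
A theorem of Koll\'ar and Voisin \cite{KV} supplies enough finite morphisms to apply Theorem \ref{thm:criterion} to all cycles in the kernel of $\cl$. We obtain the following:

\begin{thm}\label{thm:fg}
For every smooth projective variety $X$ over $\R$ and every $c$, the group $\CH^c_\RR(X)$ is finitely generated. The kernel of the map
\[
\CH^c_\RR(X)\to H^{2c}(M;\Q),
\]
which restricts the complex cycle class to $M$, is finite. In particular, $\CH^c_\RR(X)$ is finite if $c$ is odd.
\end{thm}

Thus $P(c,d)$ always holds up to a finitely generated group, although $\CH^c(X)$ itself is often uncountable.

\subsection{Applications to the kernel of the Borel--Haefliger map}
In low dimensions the group $\Bor^c(M)$ is easy to compute, and this leads to a complete answer to the problem above:

\begin{thm}\label{thm:classification}
Let $c\geq 1$ and $d\geq 0$. The statement $P(c,d)$ is true if and only if one of the following conditions holds:
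\begin{enumerate}
\item $c=1$,
\item $d<c$,
\item $c+1$ is a power of two and $d\leq c+1$.
\end{enumerate}
\end{thm}

The part not covered by earlier work is the case $c=2^k-1\geq 3$, $d\geq c$. Its negative half comes from an explicit cone on a quadric, which is detected by K-theory:

\begin{thm}\label{thm:example}
Let $l\geq 1$, and let $X$ be the smooth projective quadric with real locus $\sph^{8l}$. There is a subvariety $Y\subset X$ of codimension $4l-1$ with exactly one real point, whose class does not lie in $\CH^{4l-1}(X)_\emptyset$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}
We gather the algebraic tools in Subsection \ref{sec:prelim:alg} and the topological ones in Subsection \ref{sec:prelim:top}.

\subsection{Preliminaries on real varieties}\label{sec:prelim:alg}
A variety is a reduced separated scheme of finite type over $\R$. Smooth varieties have pure dimension, but need not be connected. We write $G$ for the group of order two generated by complex conjugation.

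If $V$ is smooth and imaginary, then $G$ acts freely on $V(\C)$, and $\ol V:=V(\C)/G$ is a manifold of dimension $2\dim V$. A vector bundle $E$ on $V$ descends to a real vector bundle $\ol E$ on $\ol V$ of twice the rank, and sections of $E$ descend to sections of $\ol E$. All these objects are semialgebraic.

The letter $U$ always denotes an affine open subset of $X$ containing $M$. A closed imaginary subset of $X$ lies in the zero set of a sum of squares of forms which has no zeros on $M$. Therefore, by the localisation sequence,
\[
\CH^c_\RR(X)=\varinjlim_U \CH^c(U).
\]

Let $A_a\subset\Pp^{a+1}$ be the quadric $z_0^2+\dots+z_{a+1}^2=0$, and let $A_a^\circ$ be its affine part $z_0\neq 0$. The space $A_a^\circ(\C)$ retracts equivariantly onto the sphere $\sph^a$ with the antipodal action.

\begin{lem}\label{lem:quadric}
For all large $a$, an imaginary affine variety admits a morphism to $A_a^\circ$, and an imaginary projective variety admits a morphism to $A_a$.
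\begin{proof}
In the affine case $-1$ is a sum of squares in the coordinate ring, by the real Nullstellensatz \cite[\S 4.1]{BCR}. In the projective case apply this on each chart $x_j\neq 0$, homogenise, and multiply by a power of $x_j$. This gives relations $x_j^{2m}+\sum_i g_{ij}^2=0$ on the whole variety, with forms $g_{ij}$ of a common degree $m$. The forms $x_j^m$ and $g_{ij}$ define the required morphism.
\end{proof}
\end{lem}

We use two results of Koll\'ar and Voisin.

\begin{thm}[{\cite[Theorems 1.6 and 1.2]{KV}}]\label{thm:KV}
Let $V$ be a smooth projective variety over a field of characteristic zero.
\begin{enumerate}
\item The Chow group of $V$ is generated by classes $p_*(D_1\cdots D_r)$, where $p:P\to V$ is flat, $P$ is smooth and projective, and the $D_i$ are divisors on $P$.
\item If $2e<\dim V$, then $\CH_e(V)$ is generated by smooth subvarieties.
\end{enumerate}
\end{thm}

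\begin{lem}\label{lem:generators}
Let $c\geq 1$ and $A=A_a$. The group $\CH_d(X\times A)$ is generated by the pushforwards of smooth projective varieties $W\to X\times A$ of dimension $d$, for which the induced morphism $f:W\to X$ has the following properties:
\begin{enumerate}
\item $f$ is finite,
\item the set $f^{-1}(M)\subset W(\C)$ has dimension at most $d-c$, and $f$ is transverse to $M$ outside a semialgebraic set of dimension less than $d-c$.
\end{enumerate}
\begin{proof}
By Theorem \ref{thm:KV} it suffices to treat a class $p_*(D_1\cdots D_r)$, where $P$ is connected and $r=\dim P-d$. By multilinearity we may assume that each $\OO(D_i)$ is very ample and that its sections take arbitrary values at any $n+1$ complex points. The composition $\pi:P\to X$ is flat, with fibres of dimension $r-c$. Let $W$ be the zero locus of a general section $s$ of $\bigoplus\OO(D_i)$. It is smooth by Bertini's theorem. The sections which vanish at $n+1$ distinct points of some fibre of $\pi$ form a set of codimension at least $(n+1)c-n>0$. Hence $f$ is finite.

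The morphism $\pi$ is smooth over a dense open set $X_0\subset X$. The set $\pi^{-1}(M\cap X_0)\subset P(\C)$ is a manifold of dimension $n+2(r-c)$, and $\pi^{-1}(M\setminus X_0)$ is a finite union of semialgebraic manifolds of smaller dimension. No point of $P(\C)$ is equal to its conjugate, so sections defined over $\R$ take arbitrary complex values at any given point. By Sard's theorem, almost every $s$ is transverse to zero on each of these manifolds. Since $n+2(r-c)-2r=d-c$, this gives (2).
\end{proof}
\end{lem}

\subsection{Preliminaries on normal bordism}\label{sec:prelim:top}
Our reference here is \cite{Koschorke}. Let $Z$ be a space and $\phi$ a virtual real vector bundle on $Z$. The \emph{normal bordism group} $\Omega_e(Z;\phi)$ consists of the bordism classes of closed $e$-manifolds $S$ with a map $h:S\to Z$ and a stable trivialisation of $TS\oplus h^*\phi$. It is a homotopy group of a Thom spectrum, and the Atiyah--Hirzebruch spectral sequence gives the following facts. Here $\Z^w$ denotes the integers twisted by $w_1(\phi)$.
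\begin{enumerate}
\item[(N1)] If $Z$ is a CW complex of finite type, then $\Omega_e(Z;\phi)$ is finitely generated.
\item[(N2)] An $(e+1)$-connected map induces an isomorphism on $\Omega_e$.
\item[(N3)] One has $\Omega_0(Z;\phi)\cong H_0(Z;\Z^w)$. If each component of $Z$ receives a map from $\sph^2$ on which $w_2(\phi)$ is nonzero, then also $\Omega_1(Z;\phi)\cong H_1(Z;\Z^w)$.
\end{enumerate}

Let $\mathcal E$ be a real vector bundle of rank $\rho$ on a manifold $C$. Let $\sigma$ be a smooth section which is transverse to zero and has a compact zero set. This zero set defines a class in $\Omega_{\dim C-\rho}(C;\mathcal E-TC)$. If $C$ is closed, the class does not depend on $\sigma$.

\begin{thm}[{\cite[Theorem 3.7]{Koschorke}; see also \cite{Crabb}}]\label{thm:Koschorke}
Assume that $\dim C<2\rho-2$ and that the class of the zero set of $\sigma$ vanishes. Then $\sigma$ can be changed on a compact set into a nowhere vanishing section.
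\end{thm}

For noncompact $C$ one applies the result relative to the boundary, on a compact submanifold containing the zero set and the image of a null-bordism.

\section{The bordism class of an imaginary variety}
In this section we define the class $\langle f\rangle$, express it in terms of zeros of sections, and describe it when $d\leq c+1$.

\subsection{Definitions}
Let $G$ act on $BU$ by conjugation, and put $\BB:=(EG\times BU)/G$. This space classifies double covers equipped with a stable Real vector bundle, that is, a complex bundle with an antilinear lift of the deck involution. The universal virtual Real bundle of rank $c$ descends to a virtual real bundle $\xi_c$ of rank $2c$ on $\BB$. A virtual vector bundle $\nu$ of rank $c$ on a smooth imaginary variety $V$ thus has a \emph{classifying map} $\ol V\to\BB$, which pulls $\xi_c$ back to $\ol\nu$.

\begin{defi}
We put $\Bor^c(M):=\Omega_{d-c}(M\times\BB;\,\xi_c-TM)$. This group is finitely generated by (N1).
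\end{defi}

Let $W$ be smooth and imaginary of dimension $d$, and let $f$ be a proper morphism from $W$ to $U$ or to $X$. Put $\nu_f:=f^*TX-TW$. Since $G$ acts freely on $W(\C)$, a small equivariant perturbation near the compact set $f^{-1}(M)$ makes $f$ transverse to $M$. Then $S:=f^{-1}(M)/G$ is a closed manifold of dimension $2d-n=d-c$. Along $M$ we have $TX(\C)=TM\oplus N_M$, where $N_M$ is the normal bundle. Along $f^{-1}(M)$ we have $TW(\C)=T(f^{-1}(M))\oplus f^*N_M$. Subtracting, we get a stable isomorphism
\[
TS\oplus\ol{\nu_f}\cong f^*TM .
\]

\begin{defi}
The manifold $S$, mapped to $M\times\BB$ by $f$ and the classifying map of $\nu_f$, defines the class $\langle f\rangle\in\Bor^c(M)$.
\end{defi}

The class does not depend on the perturbation and does not change when $U$ is shrunk. It is additive for disjoint unions.

\subsection{Zeros of sections}\label{sec:zeros}
Let $c\geq 1$. Let $B$ be a smooth projective imaginary variety, and let $E$ be a vector bundle on $B$ of rank $\dim B+c$. We use the same letter for the pullback of $E$ to $U\times B$. Let $s\in H^0(U\times B,E)$ be transverse to the zero section, and let $W$ be a union of connected components of its zero locus.

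The section $s$ induces a section of $\ol E$ on the closed manifold $M\times\ol B$. Its zeros which come from $W$ form a compact set $T_W$, open in the set of all its zeros. Perturbing the section near $T_W$ we obtain a class
\[
z(W)\in\Omega_{d-c}(M\times\ol B;\,\ol E-T\ol B-TM).
\]

\begin{obs}\label{obs:zeros}
The classifying map of $E-TB$ carries $z(W)$ to $\langle f\rangle$, where $f:W\to U$ is the projection. If $W$ is the whole zero locus of $s$, then $z(W)=0$.
\begin{proof}
Move $W(\C)$ by a small equivariant isotopy of $(U\times B)(\C)$ so that it becomes transverse to $M\times B(\C)$, and move $s$ along with it. This perturbs $f$ and $s$ at the same time, and both constructions then produce the same manifold. The derivative of $s$ identifies the normal bundle of $W$ with $E|_W$, hence $\nu_f$ with $(E-TB)|_W$. Under this identification the two normal structures agree.

The rank of $\ol E$ exceeds the dimension of $\ol B$, so $\ol E$ has a nowhere vanishing section. This gives the second assertion.
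\end{proof}
\end{obs}

\subsection{The bordism group in low dimensions}
Let $\mu:\Bor^c(M)\to H_{d-c}(M;\Z/2)$ be the homomorphism which sends a manifold to the image of its fundamental class.

\begin{lem}\label{lem:low}
If $c$ is odd and $d\in\{c,c+1\}$, then $\mu$ is an isomorphism.
\begin{proof}
The class $w_2(\xi_c)$ is nonzero on the sphere $\Pp^1(\C)\subset BU$. By (N3) we get $\Bor^c(M)\cong H_{d-c}(M\times\BB;\Z^w)$. We have $\pi_1(\BB)=G$. Conjugation on $\C^c$ reverses the orientation because $c$ is odd, so $G$ acts on $\Z^w$ by the sign. It follows that
\[
H_0(\BB;\Z^w)=\Z/2,\qquad H_1(\BB;\Z^w)=H_1(G;\Z^w)=0 .
\]
The Serre spectral sequence of the projection to $M$ now shows that $H_e(M\times\BB;\Z^w)\to H_e(M;\Z/2)$ is an isomorphism for $e=0,1$.
\end{proof}
\end{lem}

\section{Removing zeros within a finite-dimensional family}
This section is purely topological. We show that zeros which can be removed by a continuous change of a section can also be removed by a change that lies, on each fibre, in a given finite-dimensional space. We begin with a selection lemma. Its proof follows an argument of Uspenskij \cite{Uspenskij}.

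\begin{lem}\label{lem:selection}
Let $M$ be a closed smooth manifold of dimension $n$, let $Z$ be a metric space, and let $O\subset M\times Z$ be open. Assume that every slice $O_x\subset Z$ is nonempty and $(n-1)$-connected. Then there is a continuous map $g:M\to Z$ with $g(x)\in O_x$ for all $x$.
\begin{proof}
For $i=0,\dots,n$ we construct finite families $\mathcal V_i$ of closed sets whose interiors cover $M$. Let $L_i$ be the simplicial complex with vertex set $\mathcal V_0\sqcup\dots\sqcup\mathcal V_i$, whose simplices are the collections which have a common point and contain at most one member of each family. Let $L_i(x)$ be the subcomplex spanned by the sets containing $x$. Along with the families we construct maps $\varphi_i:L_i\to Z$ such that $\varphi_i(L_i(x))\subset O_x$ for all $x$. We start from $L_{-1}=\emptyset$.

Suppose that $\varphi_{i-1}$ is given. Since $\dim L_{i-1}\leq n-1$, its restriction to $L_{i-1}(x)$ extends to a map from the cone on $L_{i-1}(x)$ to $O_x$. The image of this map is compact, so it lies in $O_y$ for all $y$ in a closed neighbourhood $V_x$ of $x$. Shrink $V_x$ so that it misses each previously chosen set which does not contain $x$. Let $\mathcal V_i$ consist of finitely many sets $V_x$ whose interiors cover $M$. The link of the vertex $V_x$ in $L_i$ is contained in $L_{i-1}(x)$, so the chosen extensions define $\varphi_i$, and it has the required property.

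Triangulate $M$ so finely that, for each $i$, the closed star of every simplex lies in a member of $\mathcal V_i$. Send the barycentre of each $i$-simplex to such a member of $\mathcal V_i$. This defines a simplicial map $\psi$ from the barycentric subdivision to $L_n$, with $\psi(x)\in L_n(x)$ for all $x$. Take $g:=\varphi_n\circ\psi$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:hprinciple}
Let $M$ and $F$ be closed semialgebraic smooth manifolds, with $\dim M=n\geq 1$, and let $T\subset M\times F$ be closed and semialgebraic. Let $\mathcal E$ be a semialgebraic vector bundle on $M\times F$ of rank $\dim F+q$, where $q\geq 3$. Let $s$ and $\tau$ be continuous semialgebraic sections of $\mathcal E$, and let $K$ be a finite-dimensional vector space of such sections. Assume that:
\begin{enumerate}
\item[(a)] for every $x\in M$, the elements of $K$ take arbitrary values on any set of at most $n+1$ points of $(\{x\}\times F)\setminus T$,
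\item[(b)] the set of $(x,t,\kappa,p)$ with $(x,p)\notin T$ and $(s+t\tau+\kappa)(x,p)=0$ is closed in $M\times[0,1]\times K\times F$,
\item[(c)] $s+\tau$ has no zeros outside $T$.
\end{enumerate}
Then there is a continuous map $\kappa:M\to K$ such that, for every $x$, the section $s+\kappa(x)$ has no zeros on $(\{x\}\times F)\setminus T$.
\begin{proof}
Put $k:=n+1$ and $D:=\dim K$, and fix $x\in M$. By a \emph{zero} of $(t,\kappa)\in[0,1]\times K$ we mean a point $p\in F$ with $(x,p)\notin T$ and $(s+t\tau+\kappa)(x,p)=0$. Let $\Delta$ be the set of pairs which have a zero. It is closed by (b). Let $\NN$ be its complement in $[0,1]\times K$, and let $\NN_t$ be the part of $\NN$ lying over $t$. We first show that the pair $(\NN,\NN_0)$ is $n$-connected.

By (a), for $j\leq k$ the set of tuples $(t,\kappa,p_1,\dots,p_j)$, where the $p_i$ are distinct zeros of $(t,\kappa)$, has dimension at most
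\begin{equation}\label{eq:dim}
D+1-qj .
\end{equation}
The same count applies for fixed $t$. Hence $\Delta$ has codimension at least $3$, both in $[0,1]\times K$ and in each slice, so $\NN$ and $\NN_0$ are simply connected. By the Hurewicz theorem it suffices to show that $H_i(\NN,\NN_0)=0$ for $i\leq n$. Put $\Delta':=\Delta\cap([0,1)\times K)$. The compactly supported cohomology of $[0,1)\times K$ vanishes, so Lefschetz duality gives
\begin{equation}\label{eq:duality}
H_i(\NN,\NN_0)\cong H_c^{D+1-i}(\NN\setminus\NN_1)\cong H_c^{D-i}(\Delta').
\end{equation}

Using a Veronese map, embed $F$ semialgebraically in some $\R^N$ so that any $2k$ distinct points of $F$ are affinely independent. A convex combination $y$ of at most $k$ points of $F$ then has a well-defined support. For $j\leq k$, let $R_j$ be the set of triples $(t,\kappa,y)$ such that $t<1$ and $y$ is a convex combination of at most $j$ zeros of $(t,\kappa)$. By (b), $R_j$ is closed in $[0,1)\times K\times\R^N$, and the projection $\pi:R_k\to\Delta'$ is proper.

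The support of $y$ varies continuously on $R_j\setminus R_{j-1}$. Fix a Euclidean norm on $K$. By (a) there is an element $\lambda(y)\in K$ of least norm which agrees with $\tau$ on $\{x\}\times\operatorname{supp}y$, and it depends continuously on $y$. The map
\[
(t,\kappa,y)\mapsto\bigl(t,\kappa+t\lambda(y),y\bigr)
\]
is a homeomorphism from $R_j\setminus R_{j-1}$ onto the product of $[0,1)$ with the part of $R_j\setminus R_{j-1}$ lying over $t=0$. Therefore $H_c^*(R_j\setminus R_{j-1})=0$ for all $j$, and so $H_c^*(R_k)=0$.

Let $\Sigma\subset\Delta'$ be the closure of the set of pairs with at least $k$ zeros. Outside $\Sigma$ the fibres of $\pi$ are simplices, whence
\[
H_c^*(\Delta'\setminus\Sigma)\cong H_c^*(R_k\setminus\pi^{-1}(\Sigma)).
\]
By \eqref{eq:dim} we have $\dim\Sigma\leq D+1-qk$. Over a pair with fewer than $k$ zeros the fibre of $\pi$ has dimension less than $k$. Over any other pair, each point of the fibre lies in a simplex spanned by exactly $k$ zeros. Using \eqref{eq:dim} again, we see that both $\Sigma$ and $\pi^{-1}(\Sigma)$ have dimension at most $\delta:=D-(q-1)k$. It follows that $H_c^m(\Delta')\cong H_c^m(R_k)=0$ for $m>\delta+1$. By \eqref{eq:duality}, $H_i(\NN,\NN_0)=0$ for $i<(q-1)k-1$, in particular for $i\leq n$.

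Now let $x$ vary. Let $Z$ be the space of paths in $[0,1]\times K$ which start in $\{0\}\times K$ and end at $(1,0)$. Let $O_x\subset Z$ consist of the paths which stay in the set $\NN$ attached to $x$. By (c) the point $(1,0)$ lies in $\NN$, so $O_x$ is a homotopy fibre of the inclusion $\NN_0\subset\NN$. It is therefore nonempty and $(n-1)$-connected. By (b), the sets $O_x$ are the slices of an open subset of $M\times Z$. Apply Lemma \ref{lem:selection}, and define $\kappa(x)$ by the starting point of the selected path.
\end{proof}
\end{prop}

\section{Moving cycles off the real locus}
We now prove Theorems \ref{thm:criterion} and \ref{thm:fg}. The first step is to put a finite morphism into the setting of Subsection \ref{sec:zeros}.

\subsection{Finite morphisms as zero loci}
\begin{prop}\label{prop:presentation}
Let $c\geq 1$, and let $f:W\to U$ be finite, with $W$ smooth and imaginary of dimension $d$. There exist a smooth projective imaginary variety $B$, an open subset $B^\circ\subset B$, a vector bundle $E$ on $B$ of rank $\dim B+c$, and a closed embedding $W\subset U\times B$ over $U$ with image in $U\times B^\circ$, such that:
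\begin{enumerate}
\item $\dim B>n$, and the classifying map $\ol{B^\circ}\to\BB$ of $E-TB$ is $(n+1)$-connected.
\item There is a section $s\in H^0(U\times B,E)$ transverse to zero, whose zero locus is a disjoint union $W\sqcup W'$ with $W'$ finite over $U$.
\item There is a finite-dimensional space $K\subset H^0(U\times B,E)$ of sections vanishing to second order along $W$, such that the elements of $K\otimes\C$ take arbitrary values on any set of at most $2n+2$ complex points of $(U\times B)\setminus W$.
\end{enumerate}
\begin{proof}
The variety $W$ is affine. Choose a closed embedding $W\subset U\times\Af^m$ over $U$ with $m>n$. Its normal bundle $N_0$ has rank $j:=c+m$, and it is a direct summand of a trivial bundle of rank $j+j'$ for some $j'>n$. Let
\[
J\subset\Gr_j(\R^{j+j'})\times\Gr_{j'}(\R^{j+j'})
\]
be the open subvariety of pairs of complementary subspaces, and let $\gamma$ be the tautological subbundle on the first Grassmannian. We get a morphism $W\to J$ which pulls $\gamma$ back to $N_0$. Lemma \ref{lem:quadric} gives a morphism $W\to A_a^\circ$ with $a>n$. Put
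\begin{gather*}
B':=A_a\times\Gr_j(\R^{j+j'})\times\Gr_{j'}(\R^{j+j'}),\\
B:=B'\times\Pp^m,\qquad B^\circ:=A_a^\circ\times J\times\Af^m .
\end{gather*}
The morphisms above embed $W$ in $U\times B^\circ$. The image is closed in $U\times B$ because $f$ is proper. The normal bundle $N$ of $W$ is an extension of $N_0$ by $TB'|_W$, and this extension splits since $W$ is affine. Thus $N\cong E_0|_W$, where $E_0:=TB'\oplus\gamma$ has rank $\dim B+c$.

Let $\OO_B(1)$ be the tensor product of the standard very ample line bundles on the four factors. The set $B\setminus B^\circ$ is the zero set of a section of $\OO_B(1)$, so this bundle is trivial on $B^\circ$. We shall take $E:=E_0\otimes\OO_B(l)$ for a large $l$. For every $l$ we have $E|_W\cong N$, and on $B^\circ$ we have $E-TB=\gamma-\OO^m$. The space $B^\circ(\C)$ is equivariantly homotopy equivalent to $\sph^a\times\Gr_j(\C^{j+j'})$. As $a,j,j'>n$, this proves (1).

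Let $I$ be the ideal sheaf of $W$ in $U\times B$. By Serre's theorems there is $l_0$ such that $I^2\otimes E_0(l_0)$ is generated by a finite-dimensional space $K_0$ of global sections, and $H^1(U\times B,I^2\otimes E_0(l))=0$ for $l\geq l_0$. The sheaf $\OO_B(1)$ is very ample on $U\times B$, since $U$ is affine. Hence there is a finite-dimensional space $K_1\subset H^0(U\times B,\OO_B(2n+2))$ whose complexification takes arbitrary values at any $2n+2$ complex points. Put $l:=l_0+2n+2$, and let $K$ be the span of $K_0\cdot K_1$. Then (3) holds.

By the vanishing of $H^1$, an isomorphism $N\cong E|_W$, viewed as a section of $(I/I^2)\otimes E$, lifts to $s_0\in H^0(U\times B,I\otimes E)$. For $\kappa\in K$, the zero scheme of $s_0+\kappa$ coincides with $W$ near $W$, so it has the form $W\sqcup W'$. The space $K$ generates $E$ outside $W$, so for general $\kappa$ the section $s:=s_0+\kappa$ is transverse to zero. By (3), the elements $\kappa$ for which $W'$ has $2n+2$ distinct points in some fibre over $U$ form a set of codimension at least $(2n+2)c-n>0$. So for general $\kappa$ the proper morphism $W'\to U$ is finite. This proves (2).
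\end{proof}
\end{prop}

\subsection{Proof of the criterion}
\begin{prop}\label{prop:single}
Let $c\geq 2$, and let $f:W\to U$ be finite, with $W$ smooth and imaginary of dimension $d$. If $\langle f\rangle=0$, then $f_*[W]=0$ in $\CH^c_\RR(X)$.
\begin{proof}
We may assume that $M$ is nonempty. Take the data given by Proposition \ref{prop:presentation}. Put $b:=\dim B$ and $T:=T_W\subset M\times\ol B$.

\emph{Step 1: a continuous section.} The class $z(W)$ comes from a normal bordism class of $M\times\ol{B^\circ}$, whose image in $\Bor^c(M)$ is $\langle f\rangle=0$. By Proposition \ref{prop:presentation}(1) and (N2) this class is zero. Hence $z(W)=0$, and Observation \ref{obs:zeros} gives $z(W')=0$.

Let $C:=(M\times\ol B)\setminus T$. The zero set of $s$ in $C$ is the compact set $T_{W'}$. After a perturbation near it, the zero set is a manifold which represents $z(W')$. Since $f$ is finite, the semialgebraic set $T$ has dimension at most $n$. The inclusion $C\subset M\times\ol B$ is therefore $(2b-1)$-connected, and $2b-1\geq d-c+1$. By (N2), the perturbed zero set is null-bordant already in $C$. Moreover
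\[
\dim C=n+2b<2(2b+2c)-2 .
\]
By Theorem \ref{thm:Koschorke} there is a continuous section $\tau$ of $\ol E$, with compact support in $C$, such that $s+\tau$ has no zeros in $C$. After a uniform approximation, supported in a slightly larger compact subset of $C$, we may assume that $\tau$ is semialgebraic.

\emph{Step 2: a section which is algebraic on the fibres.} We apply Proposition \ref{prop:hprinciple} with $F=\ol B$ and $q=2c$. A set of $n+1$ points of $\ol B$ is a conjugation-invariant set of $2n+2$ points of $B(\C)$, so condition (a) follows from Proposition \ref{prop:presentation}(3). Condition (c) holds by Step 1. To check (b), regard $K$ as an affine space over $\R$. The elements of $K$ vanish to second order along $W$, so the zero scheme of the universal section $s+\kappa$ on $U\times B\times K$ is a disjoint union
\[
(W\times K)\sqcup\mathcal Z
\]
of two closed subschemes. Since $\tau$ vanishes near $T$, the set in (b) has no limit points over $T$. It is clearly closed away from $T$, so (b) holds.

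The image $\mathcal D$ of $\mathcal Z$ in $U\times K$ is Zariski closed, because $B$ is projective. Proposition \ref{prop:hprinciple} gives a continuous map $M\to K$ whose graph is disjoint from $\mathcal D(\R)$.

\emph{Step 3: an algebraic section.} The set $M$ is compact and $U$ is affine. By the Weierstrass approximation theorem there is a morphism $\kappa:U\to K$ whose graph over $M$ is still disjoint from $\mathcal D(\R)$. Let $U'\subset U$ be the open set over which the graph of $\kappa$ misses $\mathcal D$. It contains $M$. On $U'\times B$ the zero scheme of $s+\kappa$ is exactly $f^{-1}(U')$, and it has the expected codimension $b+c$. Its class in the Chow group of $U'\times B$ is therefore $c_{b+c}(E)$. This class is zero, since $E$ is pulled back from $B$ and $b+c>\dim B$. Pushing forward, we find that $f_*[W]$ vanishes on $U'$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
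For each $i$, let $f_i':W_i'\to U$ be the residual finite morphism given by Proposition \ref{prop:presentation}(2). The variety $W_i'$ is smooth and imaginary, and $\langle f_i\rangle+\langle f_i'\rangle=0$ by Observation \ref{obs:zeros}. Proposition \ref{prop:single}, applied to $W_i\sqcup W_i'$, shows that $f_{i*}[W_i]+f'_{i*}[W_i']=0$ in $\CH^c_\RR(X)$. Replacing $f_i$ by $f_i'$ where necessary, we may assume that all $m_i$ are nonnegative. It remains to apply Proposition \ref{prop:single} to the disjoint union of $m_i$ copies of each $W_i$.
\end{proof}

\subsection{Finite generation}
\begin{obs}\label{obs:kernel}
Let $c\geq 1$. The kernel of $\cl$ on $\CH_d(X)$ is generated by the images of the groups $\CH_d(X\times A_a)$, for $a\geq c$, under the projection to $X$.
\begin{proof}
These images lie in the kernel, since $X\times A_a$ is imaginary. Conversely, by Theorem \ref{thm:IS} it suffices to consider an integral subvariety $Y$ whose real points are not Zariski dense. A projective resolution of $Y$ is imaginary, because the real points of a smooth connected variety are Zariski dense as soon as there is one. By Lemma \ref{lem:quadric} the resolution maps to $X\times A_a$ for large $a$.
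\end{proof}
\end{obs}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
The case $c=0$ is trivial. The map $\cl$ factors through $\CH^c_\RR(X)$ and has finite image, so it suffices to show that its kernel $\mathcal K\subset\CH^c_\RR(X)$ is finitely generated. For $c=1$ we have $\mathcal K=0$ by \cite{Brocker}. Let $c\geq 2$. By Observation \ref{obs:kernel} and Lemma \ref{lem:generators}, the group $\mathcal K$ is generated by classes $f_*[W]$ with $f:W\to X$ finite and $W$ smooth and imaginary. By Theorem \ref{thm:criterion}, the rule $\langle f\rangle\mapsto f_*[W]$ defines a homomorphism from a subgroup of $\Bor^c(M)$ onto $\mathcal K$. Hence $\mathcal K$ is finitely generated.

The complex class of an imaginary subvariety is supported away from $M$, so the map to $H^{2c}(M;\Q)$ is well defined. Let $\alpha\in\CH^c(X)$ map to zero, and choose $\beta\in K_0(X)\otimes\Q$ with $\ch(\beta)=\alpha$. The image of $\beta$ in $KO^0(M)\otimes\Q$ has zero Chern character, so it vanishes. By Theorem \ref{thm:Swan}, $\beta$ vanishes on some $U$. Hence $\alpha$ is torsion in $\CH^c_\RR(X)$, and the kernel in question is finite.

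Finally, conjugation multiplies the complex class of a cycle of codimension $c$ by $(-1)^c$ and fixes $M$ pointwise. For odd $c$ the map to $H^{2c}(M;\Q)$ is therefore zero.
\end{proof}

\section{The kernel of the Borel--Haefliger map}
The two halves of Theorem \ref{thm:classification} are treated in separate subsections. The second one does not use the preceding sections.

\subsection{The cases $d=c$ and $d=c+1$}
Let $A=A_a$ with $a\geq c\geq 1$. A cycle of dimension $d$ on $X\times A$ has a class in $H_{2d}(\ol{X\times A};\Z/2)$. This is the equivariant cycle class with coefficients in $\Z/2$, which respects rational equivalence and proper pushforward (see \cite[\S 1.6]{BW}). Intersect it with the submanifold $M\times\ol A$, which has codimension $n$, and project to $M$. We get a homomorphism
\[
\mu_A:\CH_d(X\times A)\to H_{d-c}(M;\Z/2).
\]
If $W\to X\times A$ is a morphism from a smooth projective variety and $f:W\to X$ is its first component, then by construction
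\begin{equation}\label{eq:mu}
\mu_A([W])=\mu(\langle f\rangle).
\end{equation}

\begin{lem}\label{lem:algebraic}
If $d\in\{c,c+1\}$, then the image of $\mu_A$ is contained in $\cl(\CH_{d-c}(X))$.
\begin{proof}
For $d=c$ this is clear. Let $d=c+1$, and let $W$ be one of the generators given by Lemma \ref{lem:generators}. The set $T:=f^{-1}(M)/G\subset\ol W$ is compact, semialgebraic and of dimension at most one. The Thom class of $M\times\ol A$ pulls back to a class
\[
t\in H^n(\ol W,\ol W\setminus T;\Z/2)\cong H_1(T;\Z/2),
\]
whose image in $H_1(M;\Z/2)$ is $\mu_A([W])$. The class $t$ has local multiplicity one wherever $f$ is transverse to $M$, that is, at all but finitely many points of $T$.

Let $D$ be the quotient of $W\times_XW$ by the exchange of the factors. It is projective and maps to $X$. As $W$ is imaginary, the real points of $D$ are the pairs $\{w,\bar w\}$ with $f(w)\in M$. Thus $D(\R)=T$. The Zariski closure of $T$ in $D$ has dimension at most one. Let $\Gamma$ be the normalisation of the union of its one-dimensional components. The map $\Gamma(\R)\to T$ is bijective outside finite sets, so the image of $[\Gamma(\R)]$ also has multiplicity one at all but finitely many points. A class in $H_1(T;\Z/2)$ is determined by these multiplicities. Hence $\mu_A([W])$ is the Borel--Haefliger class of the pushforward of $\Gamma$ to $X$.
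\end{proof}
\end{lem}

\begin{lem}\label{lem:catalan}
Let $d\in\{c,c+1\}$, and let $c+1\geq 4$ be a power of two. Regard $A_c$ as a linear section of $A$. Then $\mu_A(\gamma\times[A_c])=\cl(\gamma)$ for every $\gamma\in\CH_{d-c}(X)$.
\begin{proof}
By Theorem \ref{thm:KV}(2) we may assume that $\gamma$ is the class of a smooth subvariety $\Gamma\subset X$. Let $\nu$ be the normal bundle of $\Gamma(\R)$ in $M$, which has rank $2c$. Let $L$ be the real line bundle on $\ol{A_c}$ associated with the double cover $A_c(\C)$. The submanifolds $\ol{\Gamma\times A_c}$ and $M\times\ol A$ meet cleanly along $\Gamma(\R)\times\ol{A_c}$, with excess bundle $\nu\otimes L$. So $\mu_A(\gamma\times[A_c])$ is the image in $M$ of the class dual to
\[
w_{2c}(\nu\otimes L)=\sum_i w_i(\nu)\,w_1(L)^{2c-i}.
\]
As $\ol{A_c}$ has dimension $2c$, this image equals $\langle w_1(L)^{2c},[\ol{A_c}]\rangle\,\cl(\gamma)$.

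The manifold $\ol{A_c}$ is the Grassmannian of planes in $\R^{c+2}$, and $L$ is the determinant of its tautological bundle. The number $\langle w_1(L)^{2c},[\ol{A_c}]\rangle$ is thus the degree of this Grassmannian in the Pl\"ucker embedding, taken modulo two. The degree is the Catalan number $\frac1{c+1}\binom{2c}{c}$, which is odd exactly when $c+1$ is a power of two.
\end{proof}
\end{lem}

\begin{prop}\label{prop:positive}
If $c+1\geq 4$ is a power of two and $d\in\{c,c+1\}$, then $P(c,d)$ is true.
\begin{proof}
Let $p:X\times A\to X$ be the projection. By Observation \ref{obs:kernel} it suffices to show that $p_*\alpha=0$ in $\CH^c_\RR(X)$ for every $\alpha\in\CH_d(X\times A)$. By Lemma \ref{lem:algebraic} there is $\gamma\in\CH_{d-c}(X)$ with $\mu_A(\alpha)=\cl(\gamma)$. Put
\[
\alpha':=\alpha-\gamma\times[A_c].
\]
Then $p_*\alpha'=p_*\alpha$, because $A_c$ has positive dimension. Moreover $\mu_A(\alpha')=0$ by Lemma \ref{lem:catalan}.

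Using Lemma \ref{lem:generators}, write $\alpha'=\sum m_i[W_i]$, where each $W_i$ is smooth and each $f_i:W_i\to X$ is finite. By \eqref{eq:mu} we have $\mu(\sum m_i\langle f_i\rangle)=0$. Since $c$ is odd, Lemma \ref{lem:low} gives $\sum m_i\langle f_i\rangle=0$. Theorem \ref{thm:criterion} now shows that $p_*\alpha'=0$ in $\CH^c_\RR(X)$.
\end{proof}
\end{prop}

\begin{rem}
The cycle $\gamma\times[A_c]$ has zero pushforward to $X$, while its bordism class can be nonzero. So the condition in Theorem \ref{thm:criterion} is sufficient but not necessary, and we do not compute $\CH^c_\RR(X)$ in general.
\end{rem}

\subsection{A cone on a quadric}
Let $n=8l$ and $c=4l-1$. Let $X\subset\Pp^{n+1}$ be the quadric
\[
x_1^2+\dots+x_n^2=uv ,
\]
whose real locus is $M=\sph^n$. The Chow groups of such quadrics are known from the work of Rost (see \cite{KM}), but we need only the direct computation below. Denote the hyperplane class by $h$. It restricts to zero on $M$, and it is represented by the imaginary section $u+v=0$.

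Identify $\R^n$ with $\mathbb H^{2l}$. The algebra $\mathbb H\otimes\C$ is the algebra of complex $2\times2$ matrices, and the norm becomes the determinant. A vector $x\in\C^n$ is thus a $2\times 4l$ matrix made of $2l$ square blocks, and $\sum x_i^2$ is the sum of the determinants of the blocks. Conjugation preserves the rank of this matrix, so the equations
\[
v=0,\qquad \operatorname{rank}x\leq 1
\]
define a subvariety $Y\subset X$ over $\R$. Over $\C$ it is the cone over the Segre variety $\Pp^1\times\Pp^{4l-1}$. It has dimension $4l+1$, hence codimension $c$. Its only real point is the vertex $x=0$, $v=0$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Orient $M$ and consider the homomorphism
\[
\theta:K_0(X)\to\Q,\qquad \theta(\beta):=\langle\ch(\beta),[M]\rangle,
\]
where $\ch(\beta)$ is taken in $H^*(X(\C);\Q)$. If $Z$ is a closed imaginary subvariety, then $\ch(\OO_Z)$ is supported away from $M$, so $\theta(\OO_Z)=0$. We evaluate $\theta$ on $\OO_Y$ and on subvarieties of codimension greater than $c$.

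Fix a line in $\C^2$. Let $\Lambda\subset Y_\C$ be the linear space of dimension $4l$ on which all columns of $x$ lie in this line. It meets $M$ only at the vertex. In the chart $u=1$ it is a complex subspace of $\C^n$ of dimension $n/2$ which meets $\R^n$ only at the origin, so the intersection is transverse. Hence $\langle[\Lambda],[M]\rangle=\pm1$.

Letting the line vary, we obtain a resolution $g:W\to Y_\C$, where $W$ is the bundle of lines in $\OO\oplus\OO(-1)^{\oplus 4l}$ over $\Pp^1_\C$. The map $g$ is an isomorphism away from the vertex. Over the chart $u=1$, the variety $W$ is the total space of $\OO(-1)^{\oplus 4l}$. Its structure sheaf has no higher cohomology, and its ring of global functions is the coordinate ring of the affine cone. Thus $Rg_*\OO_W=\OO_{Y_\C}$. If $\phi$ denotes the class of a fibre of $W\to\Pp^1_\C$, then $g_*\phi=[\Lambda]$ and
\[
c_1(W)=(4l+1)\,g^*h+(2-4l)\,\phi .
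\]
By the Grothendieck--Riemann--Roch theorem, the component of $\ch(\OO_Y)$ in $H^n(X(\C);\Q)$ is $\frac12 g_*\bigl(c_1(W)-g^*c_1(X)\bigr)$. This equals $(1-2l)[\Lambda]$ plus a multiple of $h\cdot[Y]$. Therefore
\[
\theta(\OO_Y)=\pm(1-2l),
\]
which is an odd integer.

Let $Z\subset X$ be an integral subvariety. If its codimension exceeds $n/2=c+1$, then $\theta(\OO_Z)=0$ for degree reasons. Suppose that the codimension equals $n/2$. The group $H^n(X(\C);\Z)$ has the basis $[\Lambda]$, $h^{n/2}$. Write $[Z]=a[\Lambda]+bh^{n/2}$, so that $\theta(\OO_Z)=\pm a$. The degree $a+2b$ of $Z$ is the degree of a zero-cycle on the imaginary section $u+v=0$, so it is even. Hence $\theta(\OO_Z)$ is even.

Let $F^\bullet$ be the filtration of $K_0(X)$ by codimension of support. We have shown that $\theta(F^{c+1})\subset2\Z$. The rule $[Z]\mapsto[\OO_Z]$ defines a homomorphism $\CH^c(X)\to F^c/F^{c+1}$ \cite[Example 15.1.5]{Fulton}. Composing it with $\theta$, we get a homomorphism $\CH^c(X)\to\Q/2\Z$ which vanishes on $\CH^c(X)_\emptyset$ but not on $[Y]$.
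\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The statement $P(c,d)$ holds for $c=1$ by \cite{Brocker} and for $d<c$ by Theorem \ref{thm:Benoist}. In the remaining cases of condition (3) it holds by Proposition \ref{prop:positive}.

Suppose that none of the three conditions holds, so that $d\geq c\geq 2$. If $c+1$ is not a power of two, then $P(c,d)$ fails by Theorem \ref{thm:Benoist}. Otherwise $c=4l-1$ for some $l\geq1$, and $m:=d-c-2$ is nonnegative. Take $Y\subset X$ as in Theorem \ref{thm:example}, and consider
\[
Y\times\Pp^m\subset X\times\Pp^m .
\]
This subvariety has codimension $c$ and dimension $d$. Its real locus has dimension $m<d$, so its Borel--Haefliger class is zero. Restriction to $X\times\{y\}$, for a real point $y$, carries a class supported on a closed imaginary subset to a class supported on a closed imaginary subset. It also carries $[Y\times\Pp^m]$ to $[Y]$. Hence $[Y\times\Pp^m]$ does not lie in $\CH^c(X\times\Pp^m)_\emptyset$, and $P(c,d)$ fails.
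\end{proof}

\begin{thebibliography}{99}
\bibitem{Aumonier} A. Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.
\bibitem{Banecki} J. Banecki, \emph{Invariants of real affine varieties based on their complexifications}, arXiv:2605.22941.
\bibitem{Benoist} O. Benoist, \emph{On the subvarieties with nonsingular real loci of a real algebraic variety}, Geom. Topol. 28 (2024); arXiv:2005.06424.
\bibitem{BW} O. Benoist and O. Wittenberg, \emph{On the integral Hodge conjecture for real varieties, I}, Invent. Math. 222 (2020), 1--77.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.
\bibitem{Brocker} L. Br\"ocker, \emph{Reelle Divisoren}, Arch. Math. 35 (1980), 140--143.
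\bibitem{CTI} J.-L. Colliot-Th\'el\`ene and F. Ischebeck, \emph{L'\'equivalence rationnelle sur les cycles de dimension z\'ero des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris 292 (1981), 723--725.
\bibitem{Crabb} M. C. Crabb, \emph{The homotopy coincidence index}, J. Fixed Point Theory Appl. 7 (2010), 1--32.
\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Hironaka} H. Hironaka, \emph{Smoothing of algebraic cycles of small dimensions}, Amer. J. Math. 90 (1968), 1--54.
\bibitem{IS} F. Ischebeck and H.-W. Sch\"ulting, \emph{Rational and homological equivalence for real cycles}, Invent. Math. 94 (1988), 307--316.
\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{Rost projectors and Steenrod operations}, Doc. Math. 7 (2002), 481--493.
\bibitem{KV} J. Koll\'ar and C. Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. 200 (2024); arXiv:2311.04714.
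\bibitem{Koschorke} U. Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.
\bibitem{Kucharz} W. Kucharz, \emph{Rational and homological equivalence of real algebraic cycles}, Geom. Dedicata 106 (2004), 113--122.
\bibitem{Landweber} P. S. Landweber, \emph{Conjugations on complex manifolds and equivariant homotopy of $MU$}, Bull. Amer. Math. Soc. 74 (1968), 271--274.
\bibitem{Mostovoy} J. Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology 45 (2006), 281--293.
\bibitem{Swan} R. G. Swan, \emph{Topological examples of projective modules}, Trans. Amer. Math. Soc. 230 (1977), 201--234.
\bibitem{Uspenskij} V. V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. 85 (1998), 351--374.
\bibitem{Vassiliev} V. A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.
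\end{thebibliography}
\end{document}
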